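# Dynamic Virtual Holonomic Constraints: Exact Conditions for Orbital Stabilization and Maximal Basins of Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi, Maggiore and Consolini stabilize a closed orbit compatible with a virtual holonomic constraint (VHC) by letting a double integrator deform the constraint. Their theorem is local. It assumes degree of underactuation one, Lagrangian reduced dynamics, and stabilizability of a linear periodic system. We prove that, in every degree of underactuation, one double integrator can stabilize the orbit exponentially if and only if unrestricted open-loop inputs can drive nearby states to it exponentially, and that the best rates agree. Under arbitrary bounds on the deformation, a single smooth feedback attracts almost every state from which the constrained system can reach the orbit. In degree one we give an explicit solvability test. For analytic systems we settle the problem for every oscillation, including those whose linearization is not stabilizable.

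**Key words:** Dynamic virtual holonomic constraints; underactuated mechanical systems; orbital stabilization; almost global stabilization.

---

A virtual holonomic constraint (VHC) prescribes the shape of a robot's motion through relations among its configuration variables, and leaves the timing to the dynamics. When the constraint occupies all the actuators, no input remains to select one periodic motion among those compatible with it. Mohammadi, Maggiore and Consolini [14] recover an input by making the constraint depend on a scalar $s$ with $\ddot s=v$. The actuators enforce the moving constraint, while $v$ stabilizes the orbit and returns $s$ to zero.

Their main theorem raises three questions. Is anything lost by passing all control authority through one scalar? When does its stabilizability hypothesis hold? How large can the basin of attraction be made?

**Contributions of the paper.** Our main result, Theorem 10, holds in any degree of underactuation and for any regular VHC. It shows that a dynamic VHC achieves exponential stability whenever any control strategy does, with the same supremum of convergence rates. It also provides a smooth, time-invariant feedback whose basin is, up to a null set, the largest one compatible with the dynamic VHC and with prescribed bounds on the state and on $v$. This part rests on a general result, Theorem 8: a control-affine system with a smooth local stabilizer has a smooth stabilizer attracting almost every state that can be steered to the target.

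In degree one, Theorem 11 replaces the stabilizability hypothesis of [14] by the nonvanishing of an explicit function that is affine in the energy. It also goes beyond linearization. If an analytic system satisfies the Lie algebra rank condition at one state, then every oscillation of every regular VHC can be asymptotically stabilized by a dynamic VHC. Otherwise none can be, by any controller.

**Relevant literature.** The transverse linearization designs in [24,25] use a VHC to plan an orbit and do not enforce it afterwards. Kant and Mukherjee [11] enforce a VHC and select the orbit by impulses. For walking robots, [1] searches numerically for stabilizing constraint parameters. Consolini and Maggiore [5] use a moving constraint to swing up the pendubot. The closest recent work is that of Navarro and Maggiore, who switch among VHCs to stabilize oscillations in degree one [17], and obtain guaranteed basins for oscillations [18] and rotations [19].

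Theorem 8 builds on Rantzer's density criterion [21] and on its convexity for control-affine systems [20,22]. Rifford [23] proved smooth almost global stabilizability for asymptotically controllable systems without drift, by a different method.

**Organization.** Sections 1 and 2 fix the setting and the problem. Sections 3–5 carry out the three steps of the design, and Section 6 assembles them. Section 7 treats degree one. Comparisons and examples follow in Sections 8 and 9. The longer proofs are in the appendices.

**Notation.** Smooth means $C^\infty$, and all data are smooth. We write $\|x\|_S$ for the distance from $x$ to $S$, $L_f$ for the Lie derivative, and $[f,g]=g_xf-f_xg$. Covectors are rows. On a manifold, "almost every" refers to any smooth positive volume density.

## 1 Preliminaries

Consider the mechanical system
$$D(q)\ddot q+C(q,\dot q)\dot q+\nabla P(q)=B(q)\tau .\tag{1}$$
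The configuration space $\mathcal Q$ is a product of $n$ lines and circles, $D$ is positive definite, $C\dot q$ is the Coriolis term, $\tau\in\mathbb R^m$, and $B$ has rank $m$. The degree of underactuation is $k=n-m\ge1$.

A relation $h(q)=0$, with $h:\mathcal Q\to\mathbb R^m$, is a **regular VHC** if $A(q)=dh_qD^{-1}B$ is invertible on $\mathcal C=h^{-1}(0)$ [13]. Its constraint manifold is $\Gamma=T\mathcal C$, of dimension $2k$.

Let $r$ be a smooth retraction of a neighbourhood of $\mathcal C$ onto $\mathcal C$. On a smaller neighbourhood, $A$ is invertible and $(r,h)$ is a diffeomorphism onto its image. Set
$$y=h(q),\qquad x=dr_q\big(\dot q-D^{-1}BA^{-1}\dot y\big)\in\Gamma .$$
The vector in parentheses is the projection of $\dot q$ onto $\ker dh_q$ along the image of $D^{-1}B$. Hence $(x,y,\dot y)$ are coordinates near $\Gamma$, and $\tau$ does not appear in $\dot x$. An invertible feedback transformation gives the usual normal form [10]
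$$\dot x=F(x,y,\dot y),\qquad \ddot y=u .\tag{2}$$
The **reduced dynamics** are $\dot x=f(x):=F(x,0,0)$, with flow $\Phi_t$. Define the $m$-tuples of vector fields
$$G_0=\partial_yF(\cdot,0,0),\qquad G_1=\partial_{\dot y}F(\cdot,0,0),\qquad G=G_0-[f,G_1].$$
Linearize (2) along a solution of the reduced dynamics, and put $\zeta=\delta x-G_1\delta y$. The term in $\delta\dot y$ cancels, leaving
$$\dot\zeta=f_x\zeta+G\,\delta y .\tag{3}$$
An **adjoint solution** is a real or complex covector $\lambda(t)$ with $\dot\lambda=-\lambda f_x$. For such a covector, $\lambda f$ is constant and
$$\tfrac{d}{dt}(\lambda\zeta)=\lambda G\,\delta y .\tag{4}$$

**Definition 1.** A nonzero adjoint solution is **hidden** if $\lambda f=0$ and $\lambda G=0$ for all $t\ge0$. We denote by $\Gamma^\circ$ the set of nonequilibrium states whose solution exists for all $t\ge0$ and carries no hidden adjoint solution.

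Let $\gamma\subset\Gamma$ be a closed orbit of period $T$. A number $\mu$ is a **hidden multiplier** of $\gamma$ if some hidden adjoint solution along $\gamma$ satisfies $\lambda(t+T)=\mu^{-1}\lambda(t)$. We let $\mu^\star$ be the largest modulus of a hidden multiplier, with $\mu^\star=0$ if there is none. △

We use the following known fact. It combines the transverse linearization theorem [7,14] with the eigenvector test for stabilizability of periodic linear systems [2], applied after adding $cI$ to the system matrix.

**Proposition 2.** *Consider a smooth system $\dot z=\mathbf f(z)+\mathbf g(z)v$ on an orientable manifold, a closed orbit $\bar\gamma$ of $\mathbf f$ with period $T$, and $c>0$. Suppose that no nonzero complex adjoint solution $\Lambda$ along $\bar\gamma$ satisfies*
$$\Lambda\mathbf f=0,\qquad \Lambda\mathbf g\equiv0,\qquad \Lambda(t+T)=\mu^{-1}\Lambda(t)\ \text{ with }|\mu|\ge e^{-cT}.$$
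*Then a smooth feedback vanishing on $\bar\gamma$ makes $\bar\gamma$ exponentially stable at rate $c$. That is, $\|z(t)\|_{\bar\gamma}\le Ke^{-ct}\|z(0)\|_{\bar\gamma}$ for some $K$ and all $z(0)$ near $\bar\gamma$.*

## 2 Problem formulation

Fix a regular VHC and a closed orbit $\gamma$ of its reduced dynamics. Following [14], a **dynamic VHC** is a smooth family $h^s(q)=0$ with $h^0=h$, whose scalar parameter obeys $\ddot s=v$. We call
$$\ell=-\partial_sh^s\big|_{s=0}$$
its **deformation field**. The family $h-s\ell$ has deformation field $\ell$. The translations $h(q-Ls)$ used in [14] have $\ell=dh\,L$.

Write $z=(q,\dot q,s,\dot s)$ and $e=h^s(q)$, and fix $k_p,k_d>0$. Wherever $\partial_qh^sD^{-1}B$ is invertible, there is a unique $\tau=\tau^\star(z,v)$, affine in $v$, such that
$$\ddot e+k_d\dot e+k_pe=0 .\tag{5}$$
On this open set, which contains $\Gamma\times\{0\}$, we obtain a single-input system
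$$\dot z=\mathbf f(z)+\mathbf g(z)v .\tag{6}$$
Let $\bar\Gamma=\{e=\dot e=0\}$ and $\bar\gamma=\gamma\times\{0\}$.

By (5), $\bar\Gamma$ is invariant and $(e,\dot e)$ decays exponentially for every $v$. The map $(e,\dot e)$ is a submersion, so on compact subsets of the domain its norm is comparable to $\|z\|_{\bar\Gamma}$. The class-$\mathcal K$ hypothesis of [14] serves only to make this comparison uniform on unbounded sets. We omit it, and on such sets we measure the constraint error by $(e,\dot e)$.

**VHC-based orbital stabilization problem** [14]. Find a dynamic VHC and a smooth feedback $v(z)$ making $\bar\gamma$ asymptotically stable for (6).

We judge a solution against two benchmarks. The first is the best that can be done with no constraint at all.

**Definition 3.** The orbit $\gamma$ is **exponentially controllable at rate $c>0$** if there are $K,\delta>0$ with the following property. From every state of (1) at distance $d<\delta$ from $\gamma$, some input produces a solution whose distance from $\gamma$ is at most $Ke^{-ct}d$ for all $t\ge0$. The input need not be bounded or depend regularly on the state. △

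For the second benchmark, fix $\varepsilon>0$ and an open set $\mathcal X\supset\bar\gamma$ in the domain of (6). For example, $\mathcal X$ may impose arbitrarily small bounds on $h(q)$, $dh_q\dot q$, $s$ and $\dot s$. Let $\Omega$ be the set of states from which some piecewise continuous input with $|v|<\varepsilon$ gives a solution of (6) that stays in $\mathcal X$ and converges to $\bar\gamma$. A control law respecting these bounds cannot attract a point outside $\Omega$.

**Solution steps.**

1. Choose a deformation field that loses no linear controllability along any trajectory.
2. Stabilize $\bar\gamma$ locally, and show that the condition used is necessary.
3. Extend the local feedback to $\Omega$, and estimate $\Omega$ from below.

## 3 Step 1: Choosing the deformation

**Definition 4.** A deformation field $\ell$ is **faithful** if, for every nonconstant solution of the reduced dynamics, every adjoint solution $\lambda$ and every open time interval, $\lambda G\ell\equiv0$ on the interval implies $\lambda G\equiv0$ there. △

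Let $\mathcal P$ be the finite-dimensional space of maps $\mathcal Q\to\mathbb R^m$ whose entries are polynomials of degree at most $4k$ in the displacements and in the sines and cosines of the angles, normalized to period $2\pi$. The next result is a counterpart, uniform over all trajectories, of Heymann's reduction of a linear system to one input [9].

**Proposition 5.** *Almost every $\ell\in\mathcal P$ is faithful.*

*Proof.* Taking real and imaginary parts, we may assume that $\lambda$ is real. Put $N=4k+1$. The values of an element of $\mathcal P$ at $N$ distinct configurations can be prescribed arbitrarily.

Fix rational times $t_1,\dots,t_N$. Consider the open set of initial data $(x,\lambda)\in T^*\Gamma$ for which the solution exists at these times, the configurations $q(t_i)$ are distinct, and every $(\lambda G)(t_i)$ is nonzero. Over this set, the equations
$$(\lambda G)(t_i)\,\ell(q(t_i))=0,\qquad i=1,\dots,N,$$
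are independent linear conditions on $\ell$. They define a manifold of triples $(x,\lambda,\ell)$ of dimension $4k+\dim\mathcal P-N<\dim\mathcal P$, so its projection to $\mathcal P$ is null. Take $\ell$ outside the countable union of these projections.

Suppose $\lambda G\not\equiv0$ on an interval. The velocity of a nonconstant solution cannot vanish on an interval. There is therefore a subinterval on which $\lambda G\ne0$ and $q(t)$ is injective. Choosing the $t_i$ in it shows that $\lambda G\ell\not\equiv0$. ∎

## 4 Step 2: Stabilization near the closed orbit

The following two propositions are proved in Appendix A.

**Proposition 6.** *If $\gamma$ is exponentially controllable at rate $c$, then $\mu^\star\le e^{-cT}$.*

**Proposition 7.** *Let $c>0$ and $\mu^\star<e^{-cT}$. Suppose that the roots of $X^2+k_dX+k_p$ have real parts less than $-c$, and that $\ell$ is faithful. Then a smooth feedback $v_0$, vanishing on $\bar\gamma$, makes $\bar\gamma$ exponentially stable at rate $c$ for (6).*

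*In place of faithfulness, it suffices that $\lambda G\ell\equiv0$ imply $\lambda G\equiv0$ for the adjoint solutions along $\gamma$ that annihilate $f$.*

## 5 Step 3: Enlarging the basin of attraction

**A general result.** The next theorem uses no mechanical structure.

**Theorem 8.** *Consider a smooth system $\dot z=\mathbf f(z)+\mathbf g(z)v$ on a manifold $\mathcal X$, with $v$ in an open convex subset $\mathcal U$ of a Euclidean space. Suppose that a smooth $\mathcal U$-valued feedback $v_0$, defined near a compact set $\mathcal K$, makes $\mathcal K$ asymptotically stable. Let $\Omega$ be the set of states that a piecewise continuous $\mathcal U$-valued input can steer asymptotically to $\mathcal K$.*

*(a) The set $\Omega$ is open. There is a smooth feedback $v^\star:\Omega\to\mathcal U$, equal to $v_0$ near $\mathcal K$, under which the solution from almost every point of $\Omega$ exists for all $t\ge0$ and converges to $\mathcal K$.*

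*(b) Suppose that a vector-valued submersion $\xi$ on $\mathcal X$ satisfies $\dot\xi=H\xi$ for every input, where $H$ is a constant matrix with $\operatorname{tr}H\le0$. Then $v^\star$ can be chosen so that convergence also holds from almost every point of the manifold $\Omega\cap\xi^{-1}(0)$.*

The proof is in Appendix B. It superposes tubes of controlled trajectories and averages their inputs. Such averaging is familiar from occupation measures and generative methods [6,8]. Here it is arranged so that the feedback is smooth, coincides with the given local stabilizer, and satisfies Rantzer's divergence inequality.

**Application to recurrent reduced dynamics.** We now show that $\Omega$ is large even when the deformation must stay small. Deducing controllability from recurrence is a classical idea [3]; see also [16] for closed orbits.

**Proposition 9.** *Suppose that $\ell$ is faithful and that a smooth feedback vanishing on $\bar\gamma$ makes $\bar\gamma$ asymptotically stable for (6). Let $\Gamma_0\supset\gamma$ be an open invariant subset of $\Gamma$ on which $\Phi_t$ is complete and every point is nonwandering. Assume $\Gamma_0\times\{0\}\subset\mathcal X$. Then $\Omega$ contains $S\times\{0\}$ for every connected set $S\subset\Gamma_0\cap\Gamma^\circ$ whose closure meets $\gamma$.*

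*Proof.* By Theorem 8, the set $\mathcal R=\{x\in\Gamma_0:(x,0)\in\Omega\}$ is open. It contains $\gamma$, so it meets $S$. It suffices to show that every $x\in\Gamma_0\cap\Gamma^\circ$ in the closure of $\mathcal R$ belongs to $\mathcal R$.

Along the solution from $x$, consider the adjoint solutions satisfying $\lambda f=0$ and $\lambda G\ell=0$ on $[0,t]$. They form a vector space that decreases with $t$. By faithfulness and the definition of $\Gamma^\circ$, this space is zero for some $t=t_1$.

Drive (3) from $\zeta(0)=0$ with $\delta y=\ell\varsigma$, where $\varsigma\in C_c^\infty(0,t_1)$. By (4), the resulting vectors $\zeta(t_1)$, together with $f(\Phi_{t_1}x)$, span the tangent space of $\Gamma$. Choose finitely many $\varsigma_i$ that suffice.

Now apply $v=\sum a_i\ddot\varsigma_i$ to (6), starting at $(x,0)$. For small $a$, the input and the solution respect the bounds. For $t$ near $t_1$ the solution lies in $\Gamma\times\{0\}$, because $e\equiv0$ and $s$ has returned to zero. The endpoint map is a submersion at $(a,t)=(0,t_1)$. We can therefore reach $(x',0)$ for every $x'$ in a neighbourhood $O'$ of $\Phi_{t_1}x$.

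Choose a neighbourhood $O\subset\Gamma_0$ of $x$ with $\Phi_{t_1}O\subset O'$. The set $O\cap\mathcal R$ is open and nonempty. By the nonwandering property, there are $x_1\in O\cap\mathcal R$ and $t>t_1$ with $\Phi_tx_1\in\mathcal R$. Steer $(x,0)$ to $(\Phi_{t_1}x_1,0)$, and then set $v=0$ until the solution reaches $(\Phi_tx_1,0)\in\Omega$. Thus $x\in\mathcal R$. ∎

If the reduced dynamics are Lagrangian with compact energy sublevel sets, one may take $\Gamma_0=\Gamma$, by Liouville's theorem and Poincaré recurrence.

## 6 Solution of the VHC-based orbital stabilization problem

**Theorem 10.** *Let $h(q)=0$ be a regular VHC for (1), in any degree of underactuation, and let $\gamma$ be a closed orbit of its reduced dynamics, with period $T$.*

*(a) The following are equivalent:*

- *(i) $\gamma$ is exponentially controllable at some rate;*
- *(ii) $\mu^\star<1$;*
- *(iii) for suitable gains, the VHC-based orbital stabilization problem has a solution making $\bar\gamma$ exponentially stable.*

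*When they hold, the suprema of the rates in (i) and (iii) both equal $-T^{-1}\log\mu^\star\in(0,\infty]$.*

*(b) Let $c>0$ and $\mu^\star<e^{-cT}$, and choose the gains as in Proposition 7. Take $h^s=h-s\ell$ with $\ell$ faithful, as almost every $\ell\in\mathcal P$ is. For every $\mathcal X$ and $\varepsilon$, the set $\Omega$ is open, and there is a smooth $v^\star:\Omega\to(-\varepsilon,\varepsilon)$ such that the controller*
$$\tau=\tau^\star(z,v^\star(z)),\qquad \ddot s=v^\star(z)$$
*enforces (5) and makes $\bar\gamma$ exponentially stable at rate $c$. The solutions from almost every point of $\Omega$, and from almost every point of $\Omega\cap\bar\Gamma$, remain in $\mathcal X$ and converge to $\bar\gamma$.*

*(c) In the setting of (b), if $\Gamma_0$ and $S$ are as in Proposition 9, then $\Omega$ is a neighbourhood of $S\times\{0\}$, however small $\varepsilon$ is and however closely $\mathcal X$ surrounds $\Gamma_0\times\{0\}$.*

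*Proof.* Proposition 6 gives (i)⇒(ii) and the upper bound on the rate. Propositions 5 and 7 give (ii)⇒(iii) at every rate below that bound. Initializing the controller at $s=\dot s=0$ gives (iii)⇒(i) at the same rate.

For (b), the feedback $v_0$ of Proposition 7 satisfies $|v_0|<\varepsilon$ near $\bar\gamma$. Apply Theorem 8 with $\mathcal K=\bar\gamma$ and $\xi=(e,\dot e)$. By (5), $\operatorname{tr}H=-mk_d<0$. Part (c) is Proposition 9. ∎

**Remark.** The examples in Section 9 show that the null set in (b) cannot be removed, and that (c) cannot in general be extended across the boundary of $\Gamma^\circ$. △

## 7 Degree of underactuation one

Let $k=1$, and let $\mathcal C$ be a circle with a regular $T_1$-periodic parametrization $\sigma$. Let $B^\perp$ be a nonzero left annihilator of $B$, and write $B^\perp C\dot q=\dot q^\top Q\dot q$ with $Q$ symmetric. Regularity of the VHC means $B^\perp D\sigma'\ne0$. As in [14], substituting $q=\sigma(\theta)+Ls$ into (1) and multiplying by $B^\perp$ gives
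$$\ddot\theta=\Psi_1^s+\Psi_2^s\dot\theta^2+\Psi_3^s\dot\theta\dot s+\Psi_4^s\dot s^2+\Psi_5^s\ddot s,\tag{7}$$
where, with all matrices evaluated at $\sigma+Ls$,
$$(\Psi_1^s,\dots,\Psi_5^s)=-\frac{\big(B^\perp\nabla P,\ \ B^\perp D\sigma''+\sigma'^\top Q\sigma',\ \ 2\sigma'^\top QL,\ \ L^\top QL,\ \ B^\perp DL\big)}{B^\perp D\sigma'} .$$
Lift $\theta$ to $\mathbb R$ and set
$$M=\exp\Big(-2\int_0^\theta\Psi_2^0\Big),\qquad V=-\int_0^\theta\Psi_1^0M,\qquad E=\tfrac12M\dot\theta^2+V .$$
The lifted reduced dynamics conserve $E$. The Lagrangian case of [14] is the one in which $M$ and $V$ are periodic.

Put $\omega_E(\theta)=2(E-V)/M$. Define a row vector $W_E(\theta)$ by
$$W_EL=M\big(\partial_s\Psi_1^s+\omega_E\,\partial_s\Psi_2^s\big)\Big|_{s=0}+\Big[(M\Psi_5^0)'\omega_E+\tfrac12M\Psi_5^0\,\omega_E'-M\Psi_3^0\,\omega_E\Big]'.\tag{8}$$
The right-hand side is linear in $L$ and affine in $E$, so
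$$W_E(\theta)=E\,\alpha(\theta)+\beta(\theta).$$
It is a Melnikov-type integrand, measuring the first-order change of energy under a deformation.

A closed orbit is an **oscillation** if $\dot\theta$ changes sign on it, and a **rotation** otherwise. Let $E_0$ be the energy of a lift of $\gamma$, and let $\Theta$ be the interval it sweeps in one period. Set $\mu_0=1$ for an oscillation and $\mu_0=M(T_1)^{-\operatorname{sign}\dot\theta}$ for a rotation. In the Lagrangian case $\mu_0=1$ always.

**Theorem 11.**

*(a) If $W_{E_0}\equiv0$ on $\Theta$, then $\mu^\star=\mu_0$. Otherwise $\mu^\star=0$, and every exponential rate is attained by any translation $h(q-Ls)$ with $W_{E_0}L\not\equiv0$ on $\Theta$. In particular, $L$ can be a coordinate vector.*

*(b) Suppose that the reduced dynamics are Lagrangian, that $V$ has finitely many critical points per period, and that no $W_E$ vanishes on an interval. Then Theorem 10(b) applies to every closed orbit, and $\Omega$ contains all nonequilibrium states of $\Gamma\times\{0\}$ whenever $\mathcal X\supset\Gamma\times\{0\}$.*

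*(c) If $\mu_0=1$ and $(\alpha,\beta)\not\equiv0$ on $\Theta$, the VHC-based orbital stabilization problem is solvable, even when $W_{E_0}\equiv0$.*

*(d) Suppose that $D,P,B$ are analytic and that $\gamma$ is an oscillation. The problem is solvable if and only if the Lie algebra generated by the drift and input vector fields of (1) has rank $2n$ at some state. If it has not, there is a conserved quantity near $\gamma$ that prevents asymptotic stabilization by any controller.*

The proof is in Appendix C. Theorem 8 also extends the local feedbacks in (c) and (d) to their sets $\Omega$.

**Remark.** If $(\alpha,\beta)(\theta_0)\neq0$, then $W_E(\theta_0)$ vanishes for at most one $E$. Hence the closed orbits through $\theta_0$ can be stabilized at any rate, with the possible exception of a single energy level. △

## 8 Discussion

**Comparison with [14].** For smooth data, Theorem 10 removes the restrictions to degree one and to Lagrangian reduced dynamics. It replaces a sufficient condition by a necessary and sufficient one for exponential stabilization, and a local basin by a maximal one. Theorem 11(c,d) covers orbits for which the linear hypothesis of [14] fails for every $L$.

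**Comparison with [11,17–19,24,25].** The controllers in [11,17–19] are impulsive or hybrid, and those in [24,25] give up invariance of the constraint. Our feedback is smooth and keeps the dynamic constraint invariant. In Theorem 11(b) its basin extends across separatrices with an arbitrarily small deformation. Those designs have the advantage of being explicit. Our local exponential stabilizer can be computed from a periodic Riccati equation, but its extension to $\Omega$ is an existence result, with no estimate of the transient time.

## 9 Examples

In each example $q=(\theta,y)$, where $\theta$ is an angle, the VHC is $y=0$, and $L=(0,1)^\top$.

**Pendulum on a cart.** The unactuated equation is $\ddot\theta+\cos\theta\,\ddot y+\sin\theta=0$. With $E=\dot\theta^2/2-\cos\theta$, formula (8) gives
$$W_EL=2E\cos\theta+3\cos2\theta,$$
which never vanishes on an interval. Since $m=1$, the field $\ell\equiv1$ is faithful. A small pulse $s(t)$ moves the pendulum off either equilibrium, so Theorem 11(b) gives $\Omega\supset\Gamma\times\{0\}$.

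Thus any oscillation or rotation attracts almost every state in a neighbourhood of $\Gamma\times\{0\}$, under a smooth feedback that keeps the cart arbitrarily close to the origin.

For an oscillation, $\bar\gamma$ is contractible in $\Omega$. It cannot be contractible in its basin, since the flow would carry the contraction into a tubular neighbourhood of $\bar\gamma$. So the basin cannot be all of $\Omega$.

**An impassable energy level.** Take the Lagrangian $\frac12e^{-y\sin\theta}\dot\theta^2+\frac12\dot y^2+\frac12e^{y\sin\theta}$, with a force on $y$. The momentum $p=e^{-y\sin\theta}\dot\theta$ obeys
$$\dot p=\tfrac12y\cos\theta\,e^{y\sin\theta}(1-p^2).$$
Here $E=\dot\theta^2/2$ and $W_EL=(\frac12-E)\cos\theta$, so $\Gamma^\circ=\{\dot\theta\ne0,\pm1\}$. No input can cross $p=1$. The rotation $\dot\theta=1$ is not exponentially controllable, but Theorem 11(c) stabilizes it asymptotically.

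**No linear authority.** The Lagrangian $\frac12\dot\theta^2+\frac12\dot y^2+(1+y^2)\cos\theta$, with a force on $y$, gives $\ddot\theta=-(1+y^2)\sin\theta$ and $G\equiv0$. The rank condition holds where $y\dot\theta\sin\theta\ne0$. By Theorem 11(d), every oscillation can be stabilized.

Part (d) does not extend to rotations. The data $D=\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$, $B=(-1,1)^\top$, $P=-y^3/3$ give $\ddot\theta=y^2$. The rank condition holds where $y\dot\theta\ne0$, yet $\dot\theta$ can never decrease.

## 10 Conclusions

A single dynamic constraint parameter suffices for exponential orbital stabilization whenever any control strategy does, and smooth feedback attains the largest basin allowed by the dynamic VHC, up to a null set.

We have not completely classified the orbits that can be stabilized asymptotically but not exponentially. In degree one, the case $\mu_0>1$, $W_{E_0}\equiv0$ admits no smooth stabilizer, because by (4) $\mu_0$ is a multiplier of every closed loop. The only analytic case left open in degree one is therefore that of rotations with $\mu_0=1$ and $\alpha\equiv\beta\equiv0$. For $k\ge2$, the case $\mu^\star=1$ remains open.

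## Appendix A. Proofs of the results in Section 4

**Proof of Proposition 6.** Suppose that $\lambda$ is hidden, with multiplier $\mu=e^{\nu T}$ and $\operatorname{Re}\nu>-c$. The covector $e^{\nu t}\lambda(t)$ is $T$-periodic and annihilates the tangent of $\gamma$. Using a tubular neighbourhood, choose a smooth complex function $J_0$ near $\gamma$ in $\Gamma$ with $J_0=0$ and $dJ_0=e^{\nu t}\lambda$ on $\gamma$.

The adjoint equation gives $d(L_fJ_0)=\nu\,dJ_0$ on $\gamma$. Hence $L_fJ_0=\nu J_0+O(\|x\|_\gamma^2)$. Since $L_GJ_0=0$ on $\gamma$, we also have, on $\gamma$,
$$L_{G_0}J_0-L_fL_{G_1}J_0=L_GJ_0-L_{G_1}L_fJ_0=-\nu L_{G_1}J_0 .$$
Set $J=J_0(x)-(L_{G_1}J_0)(x)\,y$, and let $d(t)$ be the distance of a solution of (1) from $\gamma$. When $J$ is differentiated along (2), the input does not appear and the terms linear in $\dot y$ cancel. Thus, for every input,
$$\dot J=L_fJ_0+(L_{G_0}J_0-L_fL_{G_1}J_0)y+O(d^2)=\nu J+O(d^2).$$

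Suppose $d(t)\le Ke^{-ct}d(0)$. Then $e^{-\nu t}J\to0$, and integrating $\frac d{dt}(e^{-\nu t}J)$ over $[0,\infty)$ gives $|J(0)|\le K'd(0)^2$, with $K'$ independent of the initial state. But $dJ_0\ne0$ on $\gamma$. There are therefore states arbitrarily near $\gamma$, and not on it, at which $|J|$ is at least a fixed positive multiple of $d$. This is a contradiction. ∎

**Proof of Proposition 7.** Along $\bar\gamma$ we have $\delta y=\delta e+\ell\,\delta s$. In the periodic linear coordinates $(\zeta,\delta s,\delta\dot s,\delta\xi)$, where $\xi=(e,\dot e)$, the linearization of (6) is
$$\dot\zeta=f_x\zeta+G(\delta e+\ell\,\delta s),\qquad \delta\ddot s=v,\qquad \delta\dot\xi=H\delta\xi ,$$
with $H$ the matrix of (5). Let $\Lambda=(\lambda,a_0,a_1,b)$ satisfy the three conditions displayed in Proposition 2. Its adjoint equations are
$$\dot\lambda=-\lambda f_x,\qquad \dot a_0=-\lambda G\ell,\qquad \dot a_1=-a_0,\qquad \dot b=-bH-(\lambda G,0).$$
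The condition $\Lambda\mathbf g\equiv0$ means $a_1\equiv0$. It follows that $a_0\equiv0$ and $\lambda G\ell\equiv0$. Also $\lambda f=\Lambda\mathbf f=0$, so the hypothesis on $\ell$ gives $\lambda G\equiv0$.

If $\lambda\ne0$, then $\mu$ is a hidden multiplier, contrary to $|\mu|\ge e^{-cT}>\mu^\star$. Hence $\lambda=0$. If $b\neq0$, then $\mu$ is an eigenvalue of $e^{HT}$, contrary to the choice of gains. Thus $\Lambda=0$, and Proposition 2 applies. ∎

## Appendix B. Proof of Theorem 8

Fix a smooth positive volume density on $\mathcal X$, and let $\mathcal O$ be the open basin of $\mathcal K$ under $v_0$. Choose open sets $\mathcal K\subset\mathcal V_1\subset\mathcal V_2$ such that $\overline{\mathcal V_2}$ is a compact subset of $\mathcal O$ and the $v_0$-solutions starting in $\mathcal V_1$ stay in $\mathcal V_2$.

*Tubes.* Let $z\in\Omega$. If $z\in\mathcal O$, set $t_1=0$. Otherwise, follow an input steering $z$ to $\mathcal K$, and stop at a time $t_1$ when the solution lies in $\mathcal O$ but has not yet met $\overline{\mathcal V_2}$. Then use $v_0$ until a time $t_2>t_1$ when the solution lies in $\mathcal V_1$.

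This defines a time-varying feedback $w(t,\cdot)$ on $[0,t_2]$. By continuous dependence, it has the same properties for all initial states in a small ball about $z$. Their solutions end in $\mathcal V_1$, and they use $v_0$ whenever they are in $\mathcal V_2$. In particular $\Omega$ is open, and these solutions lie in $\Omega$.

Choose countably many such balls, with feedbacks $w_j$ and final times $T_j$. Choose smooth functions $b_j\ge0$, compactly supported in them, such that the sets $\{b_j>0\}$ cover $\Omega$. Let $\rho_j^t$ be the density obtained by transporting $b_j$ under $\mathbf f+\mathbf gw_j$. Set
$$\rho_j=\int_0^{T_j}\rho_j^t\,dt,\qquad \eta_j=\int_0^{T_j}\rho_j^t\,w_j(t,\cdot)\,dt,\qquad X_j=\rho_j\mathbf f+\mathbf g\eta_j .$$
These are smooth and compactly supported in $\Omega$, and $\rho_j>0$ wherever $b_j>0$. Integrating the continuity equation in time gives $\operatorname{div}X_j=b_j-\rho_j^{T_j}$. The last term is supported in $\mathcal V_1$, so
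$$\operatorname{div}X_j=b_j\quad\text{on }\Omega\setminus\mathcal V_1 .$$

*The feedback.* Fix a smooth proper function $p:\Omega\to[0,\infty)$. Choose constants $c_j>0$ so small that the series $\rho=\sum c_j\rho_j$ and $\eta=\sum c_j\eta_j$ converge with all derivatives on compact sets, that $\sum c_j\int\rho_j^t|w_j|\,dt$ converges pointwise, and that
$$\sum_jc_j\int_\Omega|dp(X_j)|<\infty .\tag{9}$$
Then $\rho>0$, and $v^\star=\eta/\rho$ is smooth. At each point, $v^\star$ is the barycentre of a probability measure on $\mathcal U$, so it belongs to $\mathcal U$. On $\mathcal V_2$ it equals $v_0$. The vector field $X=\sum c_jX_j=\rho(\mathbf f+\mathbf gv^\star)$ has the same oriented orbits as the closed loop, and
$$\operatorname{div}X=\sum_jc_jb_j>0\quad\text{on }\Omega\setminus\mathcal V_1 .$$

*Convergence.* Let $N$ be the complement in $\Omega$ of the closed-loop basin of $\mathcal K$. It is closed in $\Omega$, disjoint from $\mathcal V_1$, and a union of maximal orbits.

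For $\psi\in C_c^\infty(\Omega)$, the flow of $\psi X$ is complete and preserves the compact set $N\cap\operatorname{supp}\psi$. Differentiating the volume of this set along the flow gives $\int_N\operatorname{div}(\psi X)=0$. Take $\psi=\chi(p/R)$, where $\chi:[0,\infty)\to[0,1]$ is smooth, nonincreasing, compactly supported, and equal to one near zero. Then
$$\int_N\psi\operatorname{div}X=-\int_Nd\psi(X)\le\frac{\sup|\chi'|}{R}\int_\Omega|dp(X)| .$$
Letting $R\to\infty$ and using (9) and monotone convergence, we obtain $\int_N\operatorname{div}X=0$. The integrand is positive, so $N$ is null. This proves (a).

*Part (b).* The vector field $X$ is tangent to the closed submanifold $Z=\Omega\cap\xi^{-1}(0)$. In local coordinates $(z',\xi)$, write the volume as $\varpi(z',\xi)\,dz'd\xi$. The expressions $\varpi(z',0)\,dz'$ define a volume density on $Z$. The $\xi$-component of $X$ is $\rho H\xi$, so on $Z\setminus\mathcal V_1$,
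$$\operatorname{div}_ZX=\operatorname{div}X-\rho\operatorname{tr}H>0 .$$
Choose the $c_j$ so that (9) also holds for integration over $Z$. The preceding argument, applied on $Z$, shows that $N\cap Z$ is null in $Z$. ∎

## Appendix C. Proof of Theorem 11

**Parts (a) and (b).** Along a nonconstant solution, $\lambda=dE$ is a nonzero adjoint solution annihilating $f$. Since $\dim\Gamma=2$, it is the only one up to scale. We claim that
$$\lambda G\,dh_{\sigma(\theta)}=\dot\theta\,W_E(\theta).\tag{10}$$

Apply a small, compactly supported signal $s(t)$ to the translated VHC. By (7), to first order in $s$,
$$\dot E=M\dot\theta\big[(\partial_s\Psi_1^s+\dot\theta^2\partial_s\Psi_2^s)\big|_{s=0}\,s+\Psi_3^0\dot\theta\dot s+\Psi_5^0\ddot s\big].$$
Integrate by parts, using $\dot\theta^2=\omega_E$ and $\ddot\theta=\omega_E'/2$ on the unperturbed solution. The first-order change of energy is $\int\dot\theta\,W_EL\,s\,dt$. By (4), it also equals $\int\lambda G\,dh_\sigma L\,s\,dt$. Since $s(\cdot)$ and $L$ are arbitrary, (10) follows.

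The map $dh_\sigma$ is onto, and $\dot\theta\ne0$ on a dense set of times. So $\lambda$ is hidden exactly when $W_E$ vanishes on the interval swept by the solution. The identity
$$E(\theta+T_1,\dot\theta)=M(T_1)E(\theta,\dot\theta)+V(T_1)\tag{11}$$
shows that $\lambda(t+T)=\mu_0^{-1}\lambda(t)$ along $\gamma$. This determines $\mu^\star$. If $W_{E_0}L\not\equiv0$, then $\lambda G\ell\not\equiv0$ for $\ell=dh\,L$, and the last assertion of Proposition 7 applies. This proves (a).

Under the hypotheses of (b), $\mu^\star=0$ for every closed orbit, and $\Gamma^\circ$ is the cylinder with its finitely many equilibria removed. This set is connected, so Theorem 10(c) applies with $\Gamma_0=\Gamma$ and $S=\Gamma^\circ$.

**Changing the energy on an arc.** From now on $\mu_0=1$. For a rotation, (11) then forces $V(T_1)=0$. For either type of orbit, $E$ is thus single-valued near $\gamma$, and nearby orbits are closed.

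Fix a short open arc $I$ whose closure lies in the interior of $\Theta$, and let $\phi\in C_c^\infty(I,\mathbb R^n)$. Extend $\phi$ from $\mathcal C$ to a compactly supported map $\tilde\phi$ on $\mathcal Q$. For small $s$, the family
$$h^s=h\circ(\mathrm{id}+s\tilde\phi)^{-1}$$
is a dynamic VHC with zero set $\sigma_s=\sigma+s\phi$. On $\bar\Gamma$, the parameter $s$ has no effect on (1) while $\theta\notin\operatorname{supp}\phi$.

For constant $s$, the quantity $\omega=\dot\theta^2$ obeys the linear equation
$$\omega'=2\Psi_1+2\Psi_2\,\omega,\tag{12}$$
where $\Psi_1,\Psi_2$ are the coefficients of the reduced dynamics of the curve $\sigma_s$. A passage through $I$ with $\dot\theta>0$ therefore changes the energy by an increasing affine map
$$\Pi_s(E)=E+a(s)(E-E_0)+b(s),\qquad a(0)=b(0)=0 .$$
A passage with $\dot\theta<0$ changes it by $\Pi_s^{-1}$. By (4) and (10),
$$a'(0)=\int\alpha\phi\,d\theta,\qquad b'(0)=\int W_{E_0}\phi\,d\theta .$$

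**Lemma 12.** *Let $\kappa$ be smooth, with $\kappa(E_0)=\kappa'(E_0)=0$. On each side of $E_0$, select a passage of $\gamma$ through $I$, and let $E^+=\Pi_{\kappa(E)}^{\pm1}(E)$ according to its direction. If the two selections differ, assume that $\kappa$ is flat at $E_0$. If $E^+$ lies strictly between $E_0$ and $E$ for all $E\ne E_0$ near $E_0$, then the stabilization problem is solvable.*

*Proof.* Choose a transversal $\Sigma$ to $\gamma$ in $\Gamma$, away from $\overline I$. Start at its point of energy $E$, with $s=\dot s=0$, and apply $s(t)=\kappa(E)\chi(t)$ until the return to $\Sigma$. Here $\chi\in C_c^\infty(0,T)$ equals one during the selected passage through $I$, and vanishes near any other passage through $\operatorname{supp}\phi$. This signal is smooth in $(t,E)$, by flatness if the selections differ. For $E$ near $E_0$, the energy on return is exactly $E^+$.

Since $\kappa$ vanishes to second order, the map $(t,E)\mapsto x$ agrees with the unforced flow to first order along $\gamma$. It is therefore a diffeomorphism onto its image for $E$ near $E_0$ and $t$ in a neighbourhood of the supports of the cutoffs. Along these solutions we can write
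$$(s,\dot s,\ddot s)=(\kappa_0(x),\kappa_1(x),\kappa_2(x)).$$
Extended by zero near $\Sigma$, the $\kappa_i$ are smooth on a neighbourhood of $\gamma$, and they vanish to second order on $\gamma$. Define
$$v=\kappa_2(x)-\big(s-\kappa_0(x)\big)-\big(\dot s-\kappa_1(x)\big).$$
The surface $\{e=\dot e=0,\ s=\kappa_0,\ \dot s=\kappa_1\}$ is locally invariant and tangent to $\Gamma\times\{0\}$ along $\bar\gamma$.

The closed-loop linearization consists of (3), (5) and $\delta\ddot s+\delta\dot s+\delta s=0$. Its transverse multipliers are $\mu_0=1$ and others inside the unit circle. The surface thus cuts a Poincaré section in a centre manifold, on which the return map is $E\mapsto E^+$. By the reduction principle for maps [4, §2.8], asymptotic stability on a centre manifold implies asymptotic stability of the fixed point when the remaining multipliers lie inside the unit circle. Hence $\bar\gamma$ is asymptotically stable. ∎

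**Part (c).** By (a), we may assume $W_{E_0}\equiv0$ on $\Theta$. Then $\alpha\not\equiv0$ there, so we can choose $I$ and $\phi$ with $a'(0)\ne0$, while $b'(0)=0$. Use the same passage on both sides, and take $\kappa=(E-E_0)^2$. Then
$$E^+-E=\pm a'(0)(E-E_0)^3+O\big((E-E_0)^4\big).$$
Choosing the sign of $\phi$ makes the leading coefficient negative, and Lemma 12 applies.

**Part (d).** Let $\mathcal L$ be the Lie algebra in the statement. We use two classical facts. The rank of a Lie algebra of analytic vector fields is preserved by the flows of its members [15]. If a control system has full Lie rank at a state, the set reachable from that state by piecewise constant inputs, within any given neighbourhood, has nonempty interior [12].

Let $Y_1,\dots,Y_{2m}$ be the input vector fields of (1) and their brackets with the drift. By regularity of the VHC, they span a complement to the tangent space of $\Gamma$ at each of its points. Hence
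$$\Xi(x,w)=\exp\Big(\sum w_iY_i\Big)(x)$$
is a diffeomorphism from a neighbourhood of $\gamma\times\{0\}$ in $\Gamma\times\mathbb R^{2m}$ onto a neighbourhood of $\gamma$ in $T\mathcal Q$. At each point of $\Gamma$, the vector $f$ also lies in the span of $\mathcal L$. So the rank is at least $2m+1=2n-1$ near $\gamma$.

*Suppose the rank is nowhere $2n$.* Near $\gamma$, $\mathcal L$ spans an involutive distribution of corank one. Each nearby closed orbit in $\Gamma$ lies in a leaf, and the flows of the fields $\sum w_iY_i$ preserve the leaves. The level sets of the function $\Xi(x,w)\mapsto E(x)$ are therefore integral manifolds. This function is conserved for every input. No solution starting at $E\ne E_0$ can stay near $\gamma$ and converge to it.

*Suppose the rank is $2n$ somewhere.* Then it is $2n$ at some $x_0\in\Gamma$ near $\gamma$ with $\theta\in I$ and $\dot\theta>0$. Otherwise, by means of $\Xi$, the rank would be deficient on an open subset of $T\mathcal Q$, and hence everywhere by analyticity.

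Apply the second fact to (2) at $x_0$; the rank is unchanged by the feedback transformation. We obtain two solutions that stay arbitrarily near $x_0$ and end at the same configuration with different, positively proportional velocities. Parametrized by $\theta=\sigma^{-1}(r(q))$, their paths have the form $\sigma+\phi_i$, $i=1,2$. Each $\phi_i$ is $C^1$, piecewise smooth and small in $C^1$. Both start with zero value and derivative, and they end with equal values and derivatives.

Extend the $\phi_i$ by zero on the left. On the right, extend both by the same $C^1$-small arc returning to zero inside $I$. Equation (12) holds along each extended path. Its two solutions agree at the start and differ where the paths merge, so they still differ at the exit from $I$. At least one of the paths therefore has a nontrivial energy map.

Mollifying the corresponding $\phi_i$ approximates it in $C^1$ and its second derivative in $L^1$, so the coefficients of (12) converge in $L^1$. We thus obtain $\phi\in C_c^\infty(I,\mathbb R^n)$ with $\Pi_1\ne\mathrm{id}$, so small in $C^1$ that $B^\perp D\sigma_s'\ne0$ for $0\le s\le1$.

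The coefficients of (12) are analytic in $s$, uniformly in $\theta$. Hence $a$ and $b$ are analytic on $[0,1]$, and they are not both zero. For some $j\ge1$ and $(a_j,b_j)\ne(0,0)$,
$$\Pi_s(E)-E=s^j\big(a_j(E-E_0)+b_j+O(s)\big).$$
Take $\kappa(E)=\exp(-(E-E_0)^{-2})$. On each side of $E_0$ and close to it, $\Pi_{\kappa(E)}(E)-E$ is nonzero, has constant sign, and is $o(|E-E_0|)$. The inverse map produces the opposite sign, because
$$\Pi_s^{-1}(E)-E=-\frac{\Pi_s(E)-E}{1+a(s)} .$$
An oscillation passes through $I$ in both directions. On each side we can therefore select the passage that moves $E$ towards $E_0$, and Lemma 12 completes the proof. ∎
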